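\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\V}{\mathscr V}
\newcommand{\F}{\mathbf F}
\newcommand{\D}{\mathbf D}
\newcommand{\W}{\mathbf W}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Coherence for weak Hopf monoids]{Idempotent splittings, square tilings,
and coherence for weak Hopf monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

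\begin{abstract}
We describe the free symmetric monoidal categories containing a weak bimonoid
or a weak Hopf monoid: each morphism has a unique reduced form, made of a square
tiling and a morphism in the theory of separable Frobenius monoids. We deduce
that the identities of weak Hopf algebras over a field of characteristic zero
are decidable, and that they follow neither from the axioms nor from any finite
list of valid identities.
\end{abstract}
\maketitle

It is easy to tell whether an equation holds in all bialgebras. Each side can be
rewritten as comultiplications, followed by a permutation, followed by
multiplications, and the equation holds just when the two results are the same
\cite{Pirashvili,Lack}. For weak bialgebras and weak Hopf algebras \cite{BNS},
in which the unit and counit conditions are relaxed, we know of no such
procedure in the literature. One works instead from a stock of identities, each
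with its own derivation: see \cite[Section~2]{BNS}, or the tables in \cite{PS}.

B\"ohm, Lack and Street \cite{BLS} set out to treat the constructions of this
subject uniformly. They showed that weak wreath products and weak liftings
belong to the ordinary formal theory of monads, carried out after idempotents
have been split. This accounts for much of what one builds from a weak Hopf
algebra, but it does not say which equations the weak Hopf algebra itself
satisfies. The nearest result of that kind is the theorem of McCurdy and Street
\cite{MS} that the plane string diagrams respected by separable Frobenius
monoidal functors are the connected ones. Our purpose is to determine all the
equations, with or without an antipode.

The answer is again obtained by splitting an idempotent. A weak bimonoid has a
{\em base}, which is a separable Frobenius monoid (Section~\ref{sect:base}).
Picture a Sweedler component as a square, with comultiplication producing
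columns and multiplication producing rows. The base then acts at the four
corners of each square. In Section~\ref{sect:forms} we write every operation as
a tiling by squares, together with a {\em network}: a morphism in the theory of
the base, which supplies the corners. The tiling determines an idempotent, and
only the image of the network under this idempotent matters.

With an antipode something new happens. In a Hopf algebra the two squares in
$S(x_1)x_2$ always cancel. In a weak Hopf algebra they enclose a vertex, and they
cancel only if the network is trivial there. Our main result,
Theorem~\ref{thm:main}, says that when all such cancellations have been made,
what remains is uniquely determined by the operation. To prove it we construct,
in Section~\ref{sect:model}, a sufficiently free weak Hopf monoid on any given
base. The construction combines Hayashi's face algebra of a quiver \cite{Hayashi}
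with the method by which Nichols \cite{Nichols} found a basis of the free Hopf
algebra on a matrix coalgebra (see also \cite{Chirvasitu}), namely Bergman's
diamond lemma \cite{Bergman}. When the base is trivial, the theorem is
essentially contained in \cite{Pirashvili} and \cite{Nichols,Chirvasitu}, and we
claim no novelty for that case.

In Section~\ref{sect:fields} we turn to vector spaces over a field of
characteristic zero. There a network may be replaced by a finite list of
permutations and integers, and Theorem~\ref{thm:field} gives an algorithm which
decides whether an identity holds in all weak Hopf algebras. Some of these
identities, such as
$$S^2\big(S(1_1)\,\Pi^L(x)\,S^{2}(1_2)\big)=S(1_1)\,\Pi^L(x)\,S^{2}(1_2),$$
do not follow from the axioms, and Theorem~\ref{thm:nfb} shows that no finite
number of further axioms would suffice. Here we use the relation between
Nakayama automorphisms and rotation on surfaces, familiar from spin and $r$-spin
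field theories \cite{NR,SS,CMS}.

As in \cite{Schauenburg,PS}, weak Hopf algebras are not assumed to be finite
dimensional. For identities without the antipode this makes no difference
(Remark~\ref{rmk:finite}). We do not know whether finite dimensional weak Hopf
algebras satisfy further identities involving the antipode.

\section{The base of a weak bimonoid}\label{sect:base}

We begin by fixing notation and recalling the facts that we shall need. All
monoidal categories are symmetric, and $Q\V$ denotes the Cauchy completion of
$\V$. We calculate with elements and Sweedler indices, $\Delta(x)=x_1\ot x_2$.
All formulas are multilinear, so they denote morphisms in any symmetric monoidal
category; see \cite{Shulman}.

\subsection{Separable Frobenius monoids}
A {\em separable Frobenius monoid} is a monoid $R$ with morphisms $\psi:R\to I$
and $e=e^1\ot e^2:I\to R\ot R$ such that
\begin{equation}\label{eq:frob}
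\psi(ae^1)e^2=a=e^1\psi(e^2a),\qquad e^1e^2=1.
\end{equation}
We write $f$ for a second copy of $e$. The Nakayama automorphism
$\theta(a)=e^1\psi(ae^2)$ preserves all the structure and satisfies
$\psi(ab)=\psi(b\,\theta a)$. Pairing with $\psi$, one checks that
\begin{equation}\label{eq:casimir}
ae^1\ot e^2=e^1\ot e^2a,\qquad e^1\theta(a)\ot e^2=e^1\ot ae^2,\qquad
\theta(e^2)\ot e^1=e^1\ot e^2 .
\end{equation}

Let $\F$ be the PROP of separable Frobenius monoids. A {\em base theory} is a
quotient PROP $\D$ of $\F$. The main case is $\F$ itself, but quotients allow
us to impose equations, such as commutativity, on the base. A {\em network} on a
finite set $X$ is a morphism $I\to R^{\ot X}$ of $\D$. It is {\em trivial at}
$v\in X$ if it is the tensor product of a network on $X\setminus\{v\}$ with the
unit of $R$.

\subsection{Weak bimonoids}
A {\em weak bimonoid} is a monoid and comonoid $H$ with
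$\Delta(xy)=\Delta(x)\Delta(y)$ and
\begin{gather*}
\ep(xy_1)\ep(y_2z)=\ep(xyz)=\ep(xy_2)\ep(y_1z),\\
(\Delta(1)\ot1)(1\ot\Delta(1))=1_1\ot1_2\ot1_3=(1\ot\Delta(1))(\Delta(1)\ot1).
\end{gather*}
Put $\Pi^L(x)=\ep(1_1x)1_2$ and $\Pi^R(x)=1_1\ep(x1_2)$. These are idempotents,
and
\begin{equation}\label{eq:pi}
\Pi^L(x_1)x_2=x=x_1\Pi^R(x_2),\qquad \Pi^R(\Pi^R(x)y)=\Pi^R(xy).
\end{equation}
The {\em base} $R$ is the object of $Q\V$ which splits $\Pi^L$. It is a
separable Frobenius monoid. The inclusion $s:R\to H$ is a monoid morphism,
$t(a)=1_1\ep(1_2s(a))$ defines a monoid morphism $R\op\to H$ commuting with $s$,
and
\begin{equation}\label{eq:base}
\Delta(s(a)t(b))=s(a)t(e^1)\ot s(e^2)t(b),\qquad \ep(s(a)t(b))=\psi(ab).
\end{equation}
For these facts see \cite[Sections~4 and~5]{Schauenburg}, whose conventions for
$e$ and $\theta$ we follow, and \cite{PS} for monoidal categories. In particular
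$\Delta(1)=t(e^1)\ot s(e^2)$. Since
$\Delta(x)=\Delta(1)\Delta(x)\Delta(1)$, equations \eqref{eq:casimir} and
\eqref{eq:base} give
\begin{gather}
\Delta\big(s(a)t(c)\,x\,s(b)t(d)\big)=s(a)x_1s(b)\ot t(c)x_2t(d),
\label{eq:delta}\\
x_1t(a)\ot x_2=x_1\ot x_2s(a),\qquad t(\theta a)x_1\ot x_2=x_1\ot s(a)x_2.
\label{eq:slide}
\end{gather}
Applying $\ep\ot\ep$, and using the weak counit axiom, we get
\begin{equation}\label{eq:counit}
\begin{gathered}
\ep(xt(a))=\ep(xs(a)),\qquad \ep(t(\theta a)x)=\ep(s(a)x),\\
\ep(xy)=\ep(xs(e^1))\,\ep(s(e^2)y).
\end{gathered}
\end{equation}

A {\em weak Hopf monoid} has in addition an antipode $S:H\to H$, with
$$S(x_1)x_2=\Pi^R(x),\qquad x_1S(x_2)=\Pi^L(x),\qquad S(x_1)x_2S(x_3)=S(x).$$
The antipode is an antimorphism of monoids and of comonoids \cite{BNS,PS}. The
first two axioms, applied to $s(a)$ and $t(a)$, then give
\begin{equation}\label{eq:S}
S(s(a))=t(\theta a),\qquad S(t(a))=s(a).
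\end{equation}

\subsection{The three theories}
Let $L$ be one of the sets $\{0\}$, $\N$, $\Z$, thought of as the powers of $S$
which are available. Correspondingly, let $\W_L(\D)$ be the PROP of weak
bimonoids, of weak Hopf monoids, or of weak Hopf monoids with invertible
antipode, subject to the condition that the base satisfy the equations of $\D$.
This is an equational condition on $H$, since $R$ is a retract of $H$. We call
the morphisms of $\W_L(\D)$ {\em operations}. There is a canonical symmetric
monoidal functor $\D\to Q\W_L(\D)$ picking out the base.

\section{Tilings and forms}\label{sect:forms}

In this section we define reduced forms and show that every operation has one.
We fix $L$ and $\D$.

\subsection{Forms}
\begin{definition}
A {\em tiling} $\Sigma$ from $m$ to $n$ is a finite set of {\em squares}, each
with a {\em label} in $L$, together with a partition into $m$ numbered
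{\em columns} and a partition into $n$ numbered {\em rows}. Each row and each
column is linearly ordered, and may be empty. Isomorphic tilings are identified.

A row of $\ell$ squares has $\ell+1$ {\em gaps}, counting its two ends. Each gap
has an {\em $s$-slot} and a {\em $t$-slot}, and each empty column also has two
slots. A {\em form} $(\Sigma,\nu)$ is a tiling with a network $\nu$ on its set
$X(\Sigma)$ of slots.
\end{definition}

The {\em value} $[\Sigma,\nu]:H^{\ot m}\to H^{\ot n}$ of a form is the following
operation. Comultiply the $i$th input so as to obtain one Sweedler component for
each square of the $i$th column, in order. If the square $q$ has label $k$, let
$y_q$ be the result of applying $S^k$ to its component. The row
$q_1,\dots,q_\ell$ gives the output
$$s(a_0)t(c_0)\,y_{q_1}\,s(a_1)t(c_1)\cdots y_{q_\ell}\,s(a_\ell)t(c_\ell),$$
and an input $x$ whose column is empty gives the scalar factor $\ep(s(a)xs(b))$.
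All the elements of $R$ which occur here are supplied by $\nu$.

For $z=s(a)t(c)\,x\,s(b)t(d)$, equation \eqref{eq:S} gives
\begin{equation}\label{eq:corners}
\begin{aligned}
S^{2j}(z)&=s(\theta^ja)\,t(\theta^jc)\,S^{2j}(x)\,s(\theta^jb)\,t(\theta^jd),\\
S^{2j+1}(z)&=s(\theta^jd)\,t(\theta^{j+1}b)\,S^{2j+1}(x)\,
s(\theta^jc)\,t(\theta^{j+1}a).
\end{aligned}
\end{equation}
Thus if the component $x$ in a square is replaced by $z$, each of the four
{\em corners} $a,b,c,d$ can be absorbed in an adjacent slot, by multiplication
twisted by a power of $\theta$. These are actions on $R^{\ot X(\Sigma)}$, defined
in $\D$. Two different corners act on different slots, or on opposite sides of
one slot, so the actions all commute.

\begin{lemma}\label{lem:erase}
Generalize the notion of form by allowing squares which lie in no row. Such a
square has two slots of its own, and its component $x$ gives a factor
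$\ep(s(a)xs(b))$. The value of a generalized form is then the value of a form on
the tiling obtained by deleting these squares.
\end{lemma}

\begin{proof}
We delete them one at a time. A square which is alone in its column just becomes
an empty column. Otherwise it has a neighbour in its column, and we use one of
$$\ep(s(a)x_1s(b))\,x_2=s(a)xs(b),\qquad x_1\,\ep(s(a)x_2s(b))=t(\theta a)xt(b),$$
which follow from \eqref{eq:delta} and \eqref{eq:counit}. The neighbour absorbs
the resulting corners, by \eqref{eq:corners} if it lies in a row and by
\eqref{eq:counit} if it does not.
\end{proof}

\begin{proposition}\label{prop:forms}
Every operation is the value of a form.
\end{proposition}

\begin{proof}
Identities are values of forms, so it suffices to apply a generator to the
outputs of a form. A symmetry renumbers the rows. The unit adds an empty row.
The multiplication concatenates two rows and multiplies two pairs of slots. The
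maps $S^{\pm1}$ reverse a row, shift its labels, and act on its gaps by
\eqref{eq:S}. The comultiplication doubles a row: each gap is split by
\eqref{eq:base}, and each square is replaced by two consecutive squares of its
column, assigned to the two new rows in the same or the opposite order according
as the label is even or odd.

The counit sends an empty row to $\psi(a_0c_0)$. For a non-empty row, the last
equation of \eqref{eq:counit} separates the squares. By \eqref{eq:S}, the
equation $\ep S=\ep$, and \eqref{eq:counit} again, each resulting factor can be
put in the shape $\ep(s(a)xs(b))$. Now apply Lemma~\ref{lem:erase}.
\end{proof}

\subsection{The idempotent of a tiling}
A {\em seam} is a pair of consecutive squares in a column. At a seam we have
$$x_1\ot x_2=t(e^1)x_1\ot s(e^2)x_2=x_1t(e^1)\ot x_2s(e^2).$$
Absorbing the corners in these two expressions gives two endomorphisms of
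$R^{\ot X(\Sigma)}$ in $\D$, one for each {\em end} of the seam. They are
idempotent, because $e$ is idempotent in $R\op\ot R$. Different ends use
different corners, so all these idempotents commute. Their product is an
idempotent $P_\Sigma$ in $\D$, and by construction
\begin{equation}\label{eq:P}
[\Sigma,\nu]=[\Sigma,P_\Sigma\nu].
\end{equation}

\begin{remark}
Each end of a seam links two slots, possibly equal. Call the classes of the
equivalence relation so generated the {\em vertices} of $\Sigma$. If we glue the
squares along rows and columns, giving a half turn to those with odd label, and
draw empty rows and columns as segments, these are the vertices of the resulting
square-tiled surface.
\end{remark}

\subsection{Bigons}
\begin{definition}
A {\em bigon} is a seam whose squares are also consecutive in a row and have
labels $k$ and $k+1$, in either order, and for which the row order agrees with
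the column order if $k$ is even and is opposite to it if $k$ is odd. Its
{\em apex} is a slot of the gap between the squares: the $s$-slot if the label
decreases along the row, and the $t$-slot if it increases.

A form $(\Sigma,\nu)$ is {\em reduced} if $P_\Sigma\nu=\nu$ and $\nu$ is not
trivial at any apex.
\end{definition}

Equivalently, two squares form a bigon when, with the gap between them, they give
the result of applying $S^k$ to
$$S(x_1)\,s(a)t(c)\,x_2\qquad\text{or}\qquad x_1\,s(a)t(c)\,S(x_2).$$
The apex is the slot coming from $a$ in the first case, and from $c$ in the
second.

\begin{proposition}\label{prop:exist}
Every operation is the value of a reduced form.
\end{proposition}

\begin{proof}
Choose a form by Proposition~\ref{prop:forms}. By \eqref{eq:P} we may suppose
that $P_\Sigma\nu=\nu$. If $\nu$ is trivial at an apex, then by \eqref{eq:delta}
the corresponding bigon gives $S^k$ applied to one of
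\begin{align*}
S(x_1)t(c)x_2&=\Pi^R(t(c)x)=t(e^1)\,\ep(t(c)xs(e^2)),\\
x_1s(a)S(x_2)&=\Pi^L(xs(a))=\ep(t(e^1)xs(a))\,s(e^2).
\end{align*}
By Lemma~\ref{lem:erase} we obtain a form with two fewer squares and the same
value. Repeat.
\end{proof}

\section{A generic weak Hopf monoid}\label{sect:model}

To tell reduced forms apart we need weak Hopf monoids with few relations. Let
$K$ be a field, and $\V$ a $K$-linear Grothendieck abelian category whose tensor
product is linear and preserves colimits in each variable. Fix a separable
Frobenius monoid $R$ in $\V$, and a finite set of {\em indices} containing $0$
and $1$. These two are called {\em special} and the others {\em ordinary}. The
special indices are there to provide the antipode axioms with leading terms.

\subsection{The weak bimonoid of words}
Let $G=R\ot R\op$, with elements written $s(a)t(b)$. Let $T$ be the monoid
obtained from $G$ by adjoining {\em letters} $u^k_{\alpha\beta}:I\to T$, for
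$k\in\Z$ and all indices $\alpha,\beta$, subject only to
$$s(a)u^k_{\alpha\beta}=u^k_{\alpha\beta}s(a)\quad(\alpha\text{ special}),\qquad
t(a)u^k_{\alpha\beta}=u^k_{\alpha\beta}t(a)\quad(\beta\text{ special}).$$
This is the tensor monoid over $G$ of a direct sum of bimodules, one for each
letter. So $T=\bigoplus_wT_w$, where $w$ runs over the words in the letters. If
$w$ has length $\ell$ and only ordinary indices, then $T_w=G^{\ot(\ell+1)}$ has
one factor $R$ for each slot of a row of length $\ell$.

Define a multiplicative map $\Delta$ by the first equation of \eqref{eq:base}
and
$$\Delta(u^k_{\alpha\beta})=\sum_\gamma
\Delta(1)\,(u^k_{\alpha\gamma}\ot u^k_{\gamma\beta})\,\Delta(1).$$
It is well defined, since $\Delta(1)=t(e^1)\ot s(e^2)$ is an idempotent commuting
with $s(a)\ot t(b)$. Let $T$ act on $R$ by
$$s(a)t(b)\cdot r=arb,\qquad
u^k_{\alpha\beta}\cdot r=\delta_{\alpha\beta}\,\omega_\alpha(r),$$
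where $\omega_\alpha(r)$ is $r$ for special $\alpha$ and $\psi(r)1$ for ordinary
$\alpha$, and put $\ep(x)=\psi(x\cdot1)$. Finally let $S$ be the monoid
anti-automorphism given by \eqref{eq:S} and
$S(u^k_{\alpha\beta})=u^{k+1}_{\beta\alpha}$.

\begin{proposition}\label{prop:T}
$T$ is a weak bimonoid with base $R$, and $S$ is an anti-automorphism of its
comonoid structure.
\end{proposition}

\begin{proof}
Both ways of comultiplying $s(a)t(b)$ twice give
$s(a)t(e^1)\ot s(e^2)t(f^1)\ot s(f^2)t(b)$. This proves the weak unit axioms and
coassociativity on $G$, and coassociativity on letters follows. We claim next
that
\begin{equation}\label{eq:act}
s(x_1\cdot r)\,x_2=x\,s(r),\qquad t(x_2\cdot r)\,x_1=x\,t(r).
\end{equation}
If these hold for $x$ and $y$, they hold for $xy$. They hold on $G$ because
$e^1e^2=1$. For $x=u^k_{\alpha\beta}$ the left-hand sides are
$s(\omega_\alpha(rf^1))\,x\,s(f^2)$ and $t(\omega_\beta(f^2r))\,x\,t(f^1)$, and
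\eqref{eq:frob} gives the claim for both kinds of index.

Now put $r=z\cdot1$. Since $\Delta(y)=\Delta(1)\Delta(y)$, we have
\begin{align*}
\ep(y_1z)\,y_2&=\psi((y_1\cdot r)e^1)\,s(e^2)y_2=y\,s(r),\\
y_1\,\ep(y_2z)&=t(e^1)y_1\,\psi(e^2(y_2\cdot r))=y\,t(r).
\end{align*}
For $z=1$ these are the counit laws, and applying $\ep(x\,-)$ gives the weak
counit axioms. We find $\Pi^L(x)=s(x\cdot1)$, so that $\Pi^L$ splits through $R$;
the induced structure on $R$ is the given one, by \eqref{eq:base}.

Finally $\Delta S(x)=S(x_2)\ot S(x_1)$ holds on $G$ by the last equation of
\eqref{eq:casimir}, then on letters, and so everywhere. As $S$ is invertible and
counits are unique, $\ep S=\ep$.
\end{proof}

In particular $S$ interchanges $\Pi^L$ and $\Pi^R$, in the sense that
$S\Pi^L=\Pi^RS$ and $S\Pi^R=\Pi^LS$. By \eqref{eq:delta} and \eqref{eq:S} we also
have
\begin{equation}\label{eq:third}
\begin{aligned}
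\Pi^R(x_1)S(x_2)&=t(e^1)S(xs(e^2))=S(x),\\
S(x_1)\Pi^L(x_2)&=S(t(e^1)x)s(e^2)=S(x).
\end{aligned}
\end{equation}

\subsection{Imposing the antipode axioms}
The failure of $S$ to be an antipode is measured by
$$\rho(x)=S(x_1)x_2-\Pi^R(x),\qquad\lambda(x)=x_1S(x_2)-\Pi^L(x).$$
We have $S\rho=\lambda S$ and $S\lambda=\rho S$. By \eqref{eq:casimir} and
\eqref{eq:delta}--\eqref{eq:S}, each of the two terms of $\rho$ obeys the rules
\begin{equation}\label{eq:rho}
\begin{aligned}
s(a)\rho(x)&=\rho(x)s(a),\qquad &\rho(s(a)x)&=\rho(t(\theta a)x),\\
\rho(xs(a))&=t(\theta a)\rho(x), &\rho(xt(a))&=\rho(x)t(a).
\end{aligned}
\end{equation}
Let $J$ be the ideal generated by $\rho(T_u)$ and $\lambda(T_u)$, for all letters
$u$, and put $H_R=T/J$.

\begin{proposition}\label{prop:H}
$H_R$ is a weak Hopf monoid with base $R$ and invertible antipode.
\end{proposition}

\begin{proof}
Clearly $S(J)=J$. We have $\rho(1)=0$, so $\rho$ vanishes on $G$ by
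\eqref{eq:rho}. By \eqref{eq:pi} and \eqref{eq:delta},
$$\rho(xy)=S(y_1)\rho(x)y_2+\rho(\Pi^R(x)y).$$
Induction on length gives $\rho(T)\subseteq J$, and then $\lambda(T)\subseteq J$.
Modulo $J\ot T+T\ot J$ we have
\begin{align*}
\Delta(S(x_1)x_2)&=S(x_2)x_3\ot S(x_1)x_4\equiv\Pi^R(x_2)\ot S(x_1)x_3\\
&=t(e^1)\ot S(x_1)x_2s(e^2)\equiv t(e^1)\ot\Pi^R(x)s(e^2)=\Delta\Pi^R(x).
\end{align*}
Applying $S$ gives the same for $\lambda$, so $\Delta$ descends to $H_R$.

By \eqref{eq:act},
$$S(x_1)x_2\cdot1=S(x_1)s(x_2\cdot1)\cdot1=S(t(x_2\cdot1)x_1)\cdot1=S(x)\cdot1,$$
while $s(S(x)\cdot1)=\Pi^LS(x)=S\Pi^R(x)=s(\Pi^R(x)\cdot1)$. Thus
$\rho(x)\cdot1=0$. As $\rho(x)$ commutes with $s$, it acts as zero on $R$.
Together with $\ep S=\ep$ this gives $\ep(J)=0$. Since
$\psi(a(x\cdot1))=\ep(s(a)x)$, the retraction $x\mapsto x\cdot1$ also descends,
and the base is still $R$. The first two antipode axioms hold by construction,
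and the third by \eqref{eq:third}.
\end{proof}

\subsection{Leading terms}
Call the two-letter words
$$u^{k+1}_{\gamma\alpha}\,u^k_{\gamma\beta}\qquad\text{and}\qquad
u^k_{\alpha\gamma}\,u^{k+1}_{\beta\gamma}$$
{\em pairs}, with {\em inner index} $\gamma$. If all indices are ordinary, the
{\em apex} of the pair is its middle $s$-slot in the first case, and its middle
$t$-slot in the second.

\begin{lemma}\label{lem:r}
Let $v$ be a pair as above with $\gamma$ special. There is a $G$-bimodule map
$r_v:T_v\to J$ with the following properties.
\begin{enumerate}[\rm(i)]
\item On $T_{u^k_{\alpha\beta}}$, the map $\rho$ (for a pair of the first kind) or
$\lambda$ (for the second) is equal to its own $v$-component followed by $r_v$.
\item The $v$-component of $r_v$ is the identity. Its other components lie in $G$
and in the $T_{v'}$, where $v'$ is obtained from $v$ by changing the inner index.
\item If $v'$ has only ordinary indices, the $v'$-component of $r_v$ has the unit
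of $R$ at the apex.
\end{enumerate}
\end{lemma}

\begin{proof}
The second kind is obtained from the first by applying $S$. For the first, write
$u=u^k_{\alpha\beta}$ and put
$$r_v\big(s(a)t(b)\,u^{k+1}_{\gamma\alpha}\,t(c)\,u^k_{\gamma\beta}\,t(d)\big)
=s(a)t(b)\,\rho(t(c)u)\,t(d).$$
Since $\gamma$ is special, the arguments shown exhaust $T_v$. If $\beta$ is
special, factors may be moved between $c$ and $d$, and the last rule of
\eqref{eq:rho} shows that the formula respects this. If $\alpha$ is special,
factors may be moved between $b$ and $c$; but then $s$ commutes with $u$, and
$$t(\theta b)\rho(t(c)u)=\rho(t(c)us(b))=\rho(s(b)t(c)u)=\rho(t(\theta b)t(c)u).$$
So $r_v$ is well defined, and it is a bimodule map by the first rule. Now
$$\rho(t(c)u)=\sum_{\gamma'}s(e^1)\,u^{k+1}_{\gamma'\alpha}\,t(c)\,
u^k_{\gamma'\beta}\,s(e^2)-\Pi^R(t(c)u),$$
and in the term $\gamma'=\gamma$ the factors $s(e^1)$ and $s(e^2)$ cancel. This
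gives (ii) and (iii). By \eqref{eq:rho} the restriction of $\rho$ to $T_u$ factors
through $r_v$, so (i) follows from (ii).
\end{proof}

Let $\overline R$ be the cokernel of the unit $I\to R$. For a word $w$ with only
ordinary indices, let $\overline T_w$ be the quotient of $T_w$ obtained by
replacing $R$ by $\overline R$ at the apex of every pair occurring in $w$.

\begin{proposition}\label{prop:coeff}
For such a word $w$, there is a morphism $\varphi_w:H_R\to\overline T_w$ which
restricts to the projection on $T_w$, and to zero on $T_{w'}$ for every other word
$w'$ which is not longer than $w$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:diamond} of the Appendix, and use its notation. Write
$\bar k\in\{0,1\}$ for the parity of $k$. Declare a pair with labels $k$ and $k+1$
to be reducible if its inner index is $\bar k$. By Lemma~\ref{lem:r}(i), the
corresponding maps $r_v$ generate $J$. The weight of $u^k_{\alpha\beta}$ is the
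number of true statements among $\alpha=\overline{k-1}$ and $\beta=\bar k$. Order
words first by length, and then lexicographically by their sequences of weights.
Changing the inner index of a reducible pair lowers the weight of its first
letter, so Lemma~\ref{lem:r}(ii) gives the required triangularity.

Two reducible pairs cannot overlap in a word with labels $k,k+1,k+2$, or the
reverse, since an index of the middle letter would be both $0$ and $1$. With
$\gamma=\bar k$, the remaining overlaps are
$$p=u^k_{\alpha\gamma}\,u^{k+1}_{\gamma\gamma}\,u^k_{\gamma\beta},\qquad
q=u^{k+1}_{\gamma\alpha}\,u^k_{\gamma\gamma}\,u^{k+1}_{\beta\gamma}.$$
For $x=s(a)t(c)\,u^k_{\alpha\beta}\,s(b)t(d)$, the $p$-component of
$x_1S(x_2)x_3$ and the $q$-component of $S(x_1)x_2S(x_3)$ are
\begin{align*}
x_p&=s(a)\,u^k_{\alpha\gamma}\,s(b)\,u^{k+1}_{\gamma\gamma}\,t(c)\,
u^k_{\gamma\beta}\,t(d),\\
x_q&=t(\theta b)\,u^{k+1}_{\gamma\alpha}\,t(\theta a)\,u^k_{\gamma\gamma}\,
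s(d)\,u^{k+1}_{\beta\gamma}\,s(c).
\end{align*}
Indeed, the copies of $\Delta(1)$ commute past the special indices, and cancel by
$e^1e^2=1=\theta(e^2)e^1$. These expressions exhaust $T_p$ and $T_q$. By
\eqref{eq:pi} and \eqref{eq:third}, the following hold in $T$:
$$\lambda(x_1)x_2=x_1\rho(x_2),\qquad\rho(x_1)S(x_2)=S(x_1)\lambda(x_2).$$
Expand $\Delta(x)$ as a sum over its middle index and use Lemma~\ref{lem:r}(i). In
the first equation, the terms with middle index $\gamma$ are $r_{p,1}(x_p)$ and
$r_{p,2}(x_p)$, and all other terms lie in $J_{<p}$. So $r_{p,1}-r_{p,2}$ lands in
$J_{<p}$. The second equation gives the same for $q$.

Lemma~\ref{lem:diamond} now provides $N:T\to T$. Let
$\pi:T\to T_w\to\overline T_w$ be the projection. By Lemma~\ref{lem:r}(ii) and
(iii), $\pi r_{w',i}=0$ whenever $w'$ is not longer than $w$. Hence $\pi N$ agrees
with $\pi$ on all such $T_{w'}$. It vanishes on $J$, and so induces $\varphi_w$.
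\end{proof}

\section{Coherence}\label{sect:coherence}

We can now read off a form from its value in $H_R$.

\subsection{The main theorem}
\begin{lemma}\label{lem:key}
Let $(\Sigma_i,\nu_i)$ be finitely many forms from $m$ to $n$, let $c_i\in K$, and
let $\Sigma$ be one of the $\Sigma_i$ with the greatest number of squares. Let $R$
be a model of $\D$ in $\V$, and suppose that $\sum c_i[\Sigma_i,\nu_i]$ vanishes in
$H_R$, for a sufficiently large set of indices. Then
$$\sum_{\Sigma_i=\Sigma}c_i\,P_\Sigma\nu_i:I\to R^{\ot X(\Sigma)}$$
becomes zero when $R$ is replaced by $\overline R$ at every apex of $\Sigma$.
\end{lemma}

\begin{proof}
For each column of $\Sigma$, with $\ell$ squares say, choose ordinary indices
$\alpha_0,\dots,\alpha_\ell$, all the indices for all the columns being distinct.
If the $p$th square has label $k$, give it the letter
$S^k(u^0_{\alpha_{p-1}\alpha_p})$. The rows then spell words $w_1,\dots,w_n$. Two
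letters share an index only across a seam, and $S$ interchanges the two indices of
a letter. It follows that the pairs in these words are exactly the bigons of
$\Sigma$, with the same apexes.

As input for a non-empty column take $u^0_{\alpha_0\alpha_\ell}$. For an empty
column take $s(e^1)u^0_{\alpha_0\alpha_0}s(f^2)$, and keep $e^2\ot f^1$ as an extra
output. This records the two slots of the column, because
$$\ep\big(s(a)s(e^1)u^0_{\alpha_0\alpha_0}s(f^2)s(b)\big)\,e^2\ot f^1=a\ot b.$$
Evaluate $[\Sigma_i,\nu_i]$ on these inputs, calculating in $T$, and apply
$\varphi_{w_1}\ot\dots\ot\varphi_{w_n}$.

The result is zero if some row of $\Sigma_i$ is shorter than the corresponding row
of $\Sigma$. Otherwise, by the choice of $\Sigma$, corresponding rows have equal
lengths, and only terms which spell $w_1,\dots,w_n$ survive. Regard
$S^k(u^0_{\alpha\beta})$ as an arrow $\alpha\to\beta$. In any term, a column of
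$\Sigma_i$ traces a path from $\alpha_0$ to $\alpha_\ell$; if the column is empty,
the counit forces these to coincide. But the letters of $w_1,\dots,w_n$ are
distinct, and form disjoint paths, one for each column of $\Sigma$. So a term
survives only if $\Sigma_i=\Sigma$, and then there is just one.

In that term each column is a tensor product of letters, multiplied on both sides
by the iterated coproduct of $1$. Absorbing these factors in the slots is precisely
the definition of $P_\Sigma$. Thus the result is the image of $P_\Sigma\nu_i$ in
the stated quotient.
\end{proof}

\begin{theorem}\label{thm:main}
For each base theory $\D$, and for $L=\{0\}$, $\N$ or $\Z$, every morphism of
$\W_L(\D)$ is the value of exactly one reduced form.
\end{theorem}

\begin{proof}
Existence is Proposition~\ref{prop:exist}. For uniqueness take
$\V=[\D\op,\Vect_K]$, with the convolution tensor product, and let $R$ be the
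linearized representable on the generating object. The networks on $X$ are then a
basis of $\V(I,R^{\ot X})$. Cokernels are computed pointwise, so the kernel of the
passage to $\overline R$ at the apexes is spanned by those networks which are
trivial at some apex.

Suppose that reduced forms $(\Sigma,\nu)$ and $(\Sigma',\nu')$ have the same value,
and that $\Sigma$ has at least as many squares as $\Sigma'$. By
Proposition~\ref{prop:H} their values agree in $H_R$. If $\Sigma'\ne\Sigma$, then
$\nu$ lies in that kernel by Lemma~\ref{lem:key}, which is impossible for a reduced
form. So $\Sigma'=\Sigma$ and $\nu-\nu'$ lies in the kernel, whence $\nu=\nu'$.
\end{proof}

\subsection{Consequences}
When there is no antipode there are no bigons, and we obtain a precise rule for
passing from bimonoids to weak ones.

\begin{corollary}
There is a bijection
$$\W_{\{0\}}(\F)(m,n)\cong\coprod_\Sigma
Q\F\big(I,(R^{\ot X(\Sigma)},P_\Sigma)\big),$$
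where $\Sigma$ runs over the morphisms $m\to n$ of the PROP of bimonoids. An
equation holds in all weak bimonoids if and only if it holds in all bimonoids and
the reduced forms of its two sides have the same network.
\end{corollary}

\begin{proof}
Apply the theorem to $\F$, and also to the terminal base theory, for which
$R\cong I$ and weak bimonoids are bimonoids.
\end{proof}

\begin{corollary}
The functors $\W_{\{0\}}(\D)\to\W_\N(\D)\to\W_\Z(\D)$ are faithful, and
$\D\to Q\W_L(\D)$ is fully faithful.
\end{corollary}

\begin{proof}
A reduced form stays reduced when $L$ is enlarged. For the second claim it suffices
to consider morphisms $I\to R^{\ot n}$, since $R$ is self-dual. A form without
inputs has only empty rows, and $\Pi^L(s(a)t(c))=s(ac)$; this gives fullness.
Faithfulness holds because the representable model of $\D$ is the base of $H_R$.
\end{proof}

\begin{example}
Consider the operation $x\ot y\mapsto S(x_1)\Pi^L(y)x_2$. In a Hopf monoid it is
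$\ep(x)\ep(y)1$. Its evident tiling consists of a bigon and an empty column, and
the network joins the apex to a slot of that column. After applying $P_\Sigma$ the
network is still not trivial at the apex, as one sees in $R=K^2$. So this is the
reduced form, and the operation cannot be written without the antipode. Thus the
tiling of an operation is not determined by its effect on Hopf monoids.
\end{example}

\begin{example}\label{ex:face}
Weak bialgebras with commutative base are Hayashi's face algebras
\cite{Hayashi,Schauenburg}. The corresponding base theory is that of cospans of
finite sets \cite{Lack}. A network on $X$ is therefore a partition of $X$ together
with a natural number, which counts closed components. Each end of a seam acts by
merging the blocks of its two slots. So an operation amounts to a tiling, a natural
number, and a partition of the vertices of the tiling in which no apex forms a block
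by itself.
\end{example}

\section{Weak Hopf algebras over a field}\label{sect:fields}

From now on $K$ has characteristic zero. Let $\overline\F$ be the quotient of $\F$
which identifies two morphisms when they agree in every separable Frobenius
$K$-algebra. We first describe its networks, and then the identities of weak Hopf
algebras.

\subsection{Boundary data}
Over an algebraically closed field a separable Frobenius algebra is a product of
matrix algebras. On each factor, in terms of the matrix units $E_{pq}$,
\begin{equation}\label{eq:matrix}
\psi(a)=\tr(ga),\qquad e=\sum_{p,q}E_{pq}g^{-1}\ot E_{qp},\qquad
\theta(a)=gag^{-1},
\end{equation}
for an invertible matrix $g$ with $\tr(g^{-1})=1$. Conversely these formulas define
a separable Frobenius algebra over any field.

Take a connected string diagram representing a network, with set of output
{\em legs} $Y$. In the usual way, draw each wire as two {\em lines}, carrying the
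row and the column index. By \eqref{eq:matrix} each line accumulates a power of
$g$. So in a matrix algebra, the entry of the network with row indices $i_y$ and
column indices $j_y$ is
\begin{equation}\label{eq:entry}
\prod_{y\in Y}(g^{n_y})_{i_y\,j_{\sigma y}}\ \prod_{h\in M}\tr(g^h),
\end{equation}
where $\sigma$ is a permutation of $Y$, the $n_y$ are integers, and $M$ is the
multiset of exponents on closed lines. We omit from $M$ every occurrence of $-1$.
The {\em boundary datum} of an arbitrary diagram is the multiset of the data
$(Y,\sigma,(n_y),M)$ of its connected components. In a product of matrix algebras,
the value of the diagram is a sum, over all assignments of a factor to each
component, of products of the expressions \eqref{eq:entry}.

\begin{lemma}\label{lem:data}
Diagrams with the same boundary datum agree in every separable Frobenius algebra
over any field. No non-trivial linear combination of diagrams with distinct boundary
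data vanishes in every separable Frobenius $K$-algebra. In particular, boundary data
classify the networks of $\overline\F$.
\end{lemma}

\begin{proof}
The first claim follows on extending scalars to an algebraic closure.

For the second, consider first connected diagrams in a single matrix algebra, with
$g=\mathrm{diag}(z_1,\dots,z_n)$. Given $\sigma$, take the $i_y$ distinct and put
$j_{\sigma y}=i_y$. This entry vanishes for data with any other permutation. For the
rest it is the monomial $\prod z_{i_y}^{n_y}\prod p_h$, where $p_h=\sum_iz_i^h$. For
large $n$, the $z_{i_y}$ and any given finite set of the $p_h$ with $h\ne0$ have
independent differentials at points with distinct coordinates, by Vandermonde. Hence
those other than $p_{-1}$ are algebraically independent on the hypersurface
$p_{-1}=1$, whose $K$-points are dense. Since $p_0=n$ takes infinitely many values,
distinct connected data are linearly independent.

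Now suppose given a relation, and let $m$ be the greatest number of components in
one of its terms. Choose matrix algebras $R_1,\dots,R_m$, and form the alternating
sum, over the subsets $U$ of $\{1,\dots,m\}$, of the relation evaluated in
$K\times\prod_{i\in U}R_i$. Only assignments which use every $R_i$ survive. They
come from the terms with $m$ components, and are bijections. By the connected case,
the resulting products of connected values are linearly independent as functions of
$R_1,\dots,R_m$. Different boundary data give disjoint sets of such products, with
positive integer multiplicities. So the terms with $m$ components have coefficient
zero, a contradiction.
\end{proof}

\subsection{Deciding identities}
By an {\em identity} we mean the vanishing of a linear combination of operations.

\begin{theorem}\label{thm:field}
Consider weak bialgebras, weak Hopf algebras, or weak Hopf algebras with bijective
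antipode, and the corresponding reduced forms over $\overline\F$. Every operation
agrees, over every field, with the value of one such form, whose tiling and boundary
datum can be computed. Over $K$ the values of these forms are linearly independent.
Consequently it is decidable whether an identity with rational coefficients holds
throughout the class over $K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:data} the base is always a model of $\overline\F$, so
Proposition~\ref{prop:exist} applies. Its proof is an algorithm, provided that we
can test whether a network is trivial at a slot $v$. This happens just when the
component of $v$ has the datum of the unit, with $Y=\{v\}$, $n_v=0$ and $M$ empty.

Suppose that $\sum c_i[\Sigma_i,\nu_i]$ vanishes throughout the class, where the
forms are reduced and distinct and the $c_i$ are non-zero. Choose $\Sigma$ as in
Lemma~\ref{lem:key}, and let $b$ be its number of bigons. The map
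$a\mapsto\psi(1)a-\psi(a)1$ factors through $\overline R$. Applying it at every apex,
Lemma~\ref{lem:key} shows that in every separable Frobenius $K$-algebra
$$\sum_{\Sigma_i=\Sigma}c_i\,\psi(1)^b\,\nu_i$$
equals a fixed linear combination of networks, each trivial at some apex. The factor
$\psi(1)^b$ merely adds $b$ closed components. So the networks displayed have
distinct boundary data and are not trivial at any apex, contradicting
Lemma~\ref{lem:data}.
\end{proof}

\begin{remark}\label{rmk:finite}
For $L=\{0\}$ the linear independence already holds on finite dimensional weak
bialgebras. Let $T^0\subseteq T$ be the sum of the $T_w$ for words with all labels
$0$, and $T^0_{>\ell}$ its part of length greater than $\ell$. Let $A$ be the
annihilator of $R$ in $T^0_{>\ell}$. It is an ideal of $T^0$ of finite codimension,
and $\ep(A)=0$. By \eqref{eq:casimir} and \eqref{eq:act},
$$(x_1\cdot r)\ot(x_2\cdot r')=(x_1\cdot r)(x_2\cdot r')e^1\ot e^2
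=(x\cdot rr')e^1\ot e^2,$$
so $A$ is a coideal. The projections to the $T_w$ with $w$ of length at most $\ell$
are defined on $T^0/A$, which for large $\ell$ can therefore replace $H_R$ in
Lemma~\ref{lem:key}.
\end{remark}

\subsection{Identities which do not follow from the axioms}
In a matrix algebra $e^1a\,\theta^j(e^2)=\tr(g^{j-1}a)\,g^{-j}$. So for each $j$, the
base of every weak bialgebra over a field satisfies
\begin{equation}\label{eq:extra}
\theta\big(e^1a\,\theta^j(e^2)\big)=e^1a\,\theta^j(e^2).
\end{equation}
For a weak Hopf algebra and $j\ge0$, this says that $S^2$ fixes
$S(1_1)\Pi^L(x)S^{2j}(1_2)$.

\begin{example}
In super vector spaces, let $R$ be the Clifford algebra on an odd generator $\xi$
with $\xi^2=1$, and put $\psi(1)=2$ and $e=\frac12(1\ot1+\xi\ot\xi)$. Then
$\theta(\xi)=-\xi$, and the map $a\mapsto e^1a\,\theta(e^2)$ fixes $\xi$. So
\eqref{eq:extra} fails for $j=1$ in the weak Hopf monoid $H_R$.
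\end{example}

\begin{theorem}\label{thm:nfb}
For each of the three classes in Theorem~\ref{thm:field}, the identities valid over
$K$ have no finite basis. More precisely, for any finite set of them there is a weak
Hopf monoid with invertible antipode, in a $K$-linear symmetric monoidal category,
which satisfies that set but violates \eqref{eq:extra} for all large $j$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:field}, each valid identity follows from the axioms together with
finitely many equations $\nu=\nu'$ between diagrams with the same boundary datum:
those used to reduce its terms and to compare the results. Let $\D$ be the quotient
of $\F$ by the equations needed for the given set, and let $R$ be its representable
model. Then $H_R$ satisfies the given set. It remains to show that \eqref{eq:extra}
fails in $\D$ for large $j$.

Thicken a diagram to an oriented surface, with a plane disc for each generator and a
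strip for each wire, ignoring crossings. The downward direction gives a nowhere zero
vector field. The boundary consists of the legs and the lines. Inspecting the four
generators, one finds that a closed line carrying $g^h$ has rotation number $h$
relative to the field, and that the boundary turns by $n_y+1$ in passing from one leg
to the next along a line carrying $g^{n_y}$. In each component with legs, cap every
closed line having $h=-1$ by a disc; the field extends over it, uniquely up to
homotopy. The monoid axioms and the first two equations of \eqref{eq:frob} are plane
isotopies, and $e^1e^2=1$ fills a hole. So the equations of $\F$ do not change the
capped surface or the homotopy class of its field. By the Poincar\'e--Hopf theorem,
the Euler characteristic is the sum of the rotation numbers of the boundary circles.

The network $\zeta=f^1e^1\theta^j(f^2)\ot e^2$ has the value $g^{-j}\ot g^{j-2}$ in a
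matrix algebra. Put $d=j-1$. For any diagram with the boundary datum of $\zeta$, the
capped surface has two boundary circles, each with one leg, of rotation numbers
$\pm d$. It is therefore an annulus. Let $\tau$ be the rotation number, modulo $d$, of
an embedded arc joining the two legs. This is well defined, since any two such arcs
differ by an isotopy and Dehn twists about the core. The diagram for $\theta$ is a
strip with one full curl, so applying $\theta$ to the first leg changes $\tau$ by
$\pm1$. It now suffices to show that, for large $d$, the extra equations of $\D$
preserve $\tau$.

Take $d\ge2$ greater than the absolute value of the rotation number of every boundary
circle in those equations. Suppose that $\nu$ occurs within a diagram with the
boundary datum of $\zeta$, and is replaced by $\nu'$. The boundary datum of the whole
diagram is unchanged. Each component $C$ of the capped surface of $\nu$ has legs and
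lies in the annulus, so it is planar. By the choice of $d$, no boundary circle of $C$
is parallel to the core. Each therefore bounds a disc in the annulus, and has rotation
number $\pm1$.

The corresponding component $C'$ for $\nu'$ has the same boundary datum, and hence the
same Euler characteristic. So there is a diffeomorphism $C\to C'$ matching the legs
and, after a homotopy, the fields along the boundary. The two fields then differ by a
class in $H^1(C,\partial C;\Z)\cong H_1(C;\Z)$. As $C$ is planar, this group is
generated by the boundary circles. A Dehn twist parallel to one of them changes the
difference by that generator times its rotation number, which is $\pm1$. We may
therefore choose the diffeomorphism so that the fields are homotopic relative to the
boundary. Thus the replacement does not change $\tau$.
\end{proof}

\begin{remark}
This phenomenon needs a non-commutative base. The networks of Example~\ref{ex:face}
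are linearly independent on the algebras $K^n$, by the last paragraph of the proof of
Lemma~\ref{lem:data}. The proof of Theorem~\ref{thm:field} then shows that every
identity of face algebras over $K$, with or without antipode, follows from the axioms
and the commutativity of the base.
\end{remark}

\appendix
\section{The diamond lemma in a monoidal category}

We need a small part of the bimodule version of the diamond lemma
\cite[Section~6]{Bergman}, with abelian groups replaced by a category $\V$ as in
Section~\ref{sect:model}. The argument is Bergman's.

Let $G$ be a monoid in $\V$, and let $T=\bigoplus_wT_w$ be the tensor monoid over $G$
of a direct sum of bimodules indexed by letters. Suppose that the words carry a
well-founded strict partial order which is preserved by concatenation. Suppose that
certain two-letter words $v$ are called {\em reducible}, and that for each there is a
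bimodule map $r_v:T_v\to T$ whose difference from the inclusion lands in a finite sum
of the $T_{v'}$ with $v'<v$. If $w$ has a reducible subword at position $i$, tensoring
over $G$ gives $r_{w,i}:T_w\to T$. Let $J$ be the sum of the images of all these maps.
Let $J_{<w}$ and $J_{\le w}$ be the sums of the images of the $r_{w',i}$ with $w'<w$
and $w'\le w$ respectively.

\begin{lemma}\label{lem:diamond}
Suppose that $r_{w,1}-r_{w,2}$ lands in $J_{<w}$ for every three-letter word $w$ which
is reducible at both positions. Then there is a morphism $N:T\to T$ which vanishes on
$J$, and for which $1-N$ maps each $T_w$ into $J_{\le w}$.
\end{lemma}

\begin{proof}
We first show that $r_{w,i}-r_{w,j}$ always lands in $J_{<w}$. For overlapping
positions, multiply the hypothesis on both sides by the rest of the word. For disjoint
positions, write the two maps as $r_i=1-n_i$ and $r_j=1-n_j$, where $n_i$ and $n_j$
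land in smaller words. They act on different tensor factors, so
$r_i-r_j=r_in_j-r_jn_i$, which lands in $J_{<w}$.

Define $N$ on $T_w$ by induction on $w$. If $w$ has no reducible subword, $N$ is the
inclusion. Otherwise choose a reducible position $i$ and put $N=Nn_i$ on $T_w$. Then
$Nr_{w,i}=0$. By induction $N$ vanishes on $J_{<w}$, so $Nr_{w,j}=0$ for every $j$.
Finally, on $T_w$ we have $1-N=r_{w,i}+(1-N)n_i$, which lands in $J_{\le w}$ by
induction.
\end{proof}

\end{document}
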